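\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\piv}{pivot}
\DeclareMathOperator{\pivs}{pivots}
\DeclareMathOperator{\supp}{supp}

\title{Image Persistence by Counting Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bauer and Schmahl that the image barcode of an inclusion of filtrations can be computed by reducing two coboundary matrices with clearing.
A dimension count expresses this barcode in terms of the pivots that occur among cycles and among boundaries.
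A reduction of the boundary matrices lists these pivots, and a reduction of the coboundary matrices lists their complements.
The homological and the cohomological algorithm thus follow from the same formula, with no use of relative cohomology, duality theorems for images, or matching diagrams.
\end{abstract}

\section{Introduction}
\emph{Image persistence} compares two filtrations through their homology.
If $L_\bullet$ and $K_\bullet$ are filtrations of a finite simplicial complex with $L_t\subseteq K_t$ for all $t$, then the inclusion $f_\bullet$ gives rise to a persistence module
\[
\im H_*(f_\bullet)\colon\ \im H_*(f_0)\to\dots\to\im H_*(f_N).
\]
Its barcode is the input for the \emph{induced matching} of Bauer and Lesnick \cite{induced} between the barcodes of the two filtrations.

Cohen-Steiner et al.\ \cite{CEHM} showed how to compute this barcode when $L_\bullet$ is the restriction of $K_\bullet$ to a subcomplex, by reducing a boundary matrix with reordered rows.
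Bauer and Schmahl \cite{BS} treated arbitrary inclusions.
They also showed that the computation can be done with coboundary matrices, as in the work of de Silva et al.\ \cite{dualities}, and with the \emph{clearing} optimization of Chen and Kerber \cite{twist}.
This is their main result \cite[Corollary~3.13]{BS}.

Their proof has two stages.
The first is an algorithm for filtered chain complexes \cite[Theorem~3.6]{BS}.
It is justified by six lemmas that construct compatible bases for filtrations, their kernels, images and intersections, followed by an application of the theory of matching diagrams \cite{diagrams}.
The second stage runs this algorithm on relative cochains.
That yields the barcode of a different module, which is converted into the desired one by duality theorems from a separate paper on lifespan functors \cite{lifespan}.

We will replace each subspace by the \emph{set of pivots} of its non-zero vectors.
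Order the simplices as they enter $L_\bullet$, and call the last simplex of a chain its pivot.
Then the image barcode has the following description.
\begin{quote}
Each simplex $\sigma$ that is the pivot of a cycle contributes one interval, possibly empty.
It starts when $\sigma$ enters $L_\bullet$, and it ends when $\sigma$ becomes the pivot of a boundary in $K_\bullet$.
\end{quote}
This is proved by a single dimension count, and it refers to no algorithm.
It then remains to see which sets of pivots a matrix reduction reveals.
For coboundary matrices, the only additional fact needed is that a subspace and its annihilator have complementary sets of pivots.

The ingredients are classical.
Counting dimensions by leading terms is the linear case of Macaulay's theorem \cite[Chapter~15]{eisenbud}, and the complementarity is a form of matroid duality; see Henselman and Ghrist \cite{matroid} for matroids in persistence.
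Reading births from one reduction and deaths from another is the idea of \cite{CEHM}.
Relating pivots to ranks goes back to the pairing lemma of Cohen-Steiner et al.\ \cite{vines}, and Giunti \cite{giunti} compared row and column pivots to justify the cohomology algorithm for a single filtration.
Our Lemma~\ref{lem:reduction} is a weak form of the description of images and preimages by Hang et al.\ \cite{umatch}.
For image persistence, Garc\'ia-Redondo et al.\ \cite{GMS} compare homology with cohomology by ranks, but rely on \cite{BS} to pass between the absolute and relative settings.
Wagner et al.\ \cite{mixup} remark that the image algorithm can be run on anti-transposed matrices.
The theorems below are due to Bauer and Schmahl, and what we add is a shorter route to them.

\subsubsection*{Contributions}
\begin{itemize}
\item We derive the algorithm for chain complexes (Theorem~\ref{thm:homology}) from a formula in terms of pivots (Proposition~\ref{prop:formula}), without constructing compatible bases.
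\item We obtain the main result of \cite{BS} (Theorem~\ref{thm:main}), including clearing, from the same formula by taking complements. This removes the dependence on \cite{lifespan}.
\end{itemize}

\subsubsection*{Outline}
Section~\ref{sec:pivots} contains two lemmas on pivots.
They are applied to boundary matrices in Section~\ref{sec:homology}, to clearing in Section~\ref{sec:clearing}, and to coboundary matrices in Section~\ref{sec:cohomology}.

\subsubsection*{Notation and Conventions}
All vector spaces are finite-dimensional over an arbitrary field.
Persistence modules are indexed by $T=\{0,\dots,N\}$, and $[a,b)$ stands for $\{t\in T\mid a\le t<b\}$, where $b=\infty$ is allowed.
Statements of \cite{BS} are numbered as in its arXiv version of January 2022.

We use the standard fact that every such module is a direct sum of interval modules \cite{CB}.
The rank $\rho(t,u)$ of its structure map from $t$ to $u\ge t$ is then the number of intervals containing both $t$ and $u$.
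These numbers determine the barcode, since $\{t,\dots,u\}$ has multiplicity $\rho(t,u)-\rho(t-1,u)-\rho(t,u+1)+\rho(t-1,u+1)$, where terms with an index outside $T$ are zero.

\section{Linear Algebra for Pivots}\label{sec:pivots}
Let $X$ be a vector space with an ordered basis $\mathfrak X$.

\begin{defi}
The \emph{pivot} of a non-zero vector is the last element of $\mathfrak X$ that occurs in it.
For a set $U$ of vectors, $\pivs U\subseteq\mathfrak X$ is the set of pivots of its non-zero members.
A subspace is \emph{initial} if it is spanned by an initial segment of $\mathfrak X$, possibly empty.
\end{defi}

A non-zero vector lies in an initial subspace if and only if its pivot does.
Moreover, distinct pivots cannot cancel:
\begin{itemize}
\item[$(*)$] A non-trivial linear combination of vectors with distinct pivots is non-zero, and its pivot is the last of the pivots of the vectors that occur in it. Hence, if the combination lies in an initial subspace, so do all these vectors.
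\end{itemize}

We equip the dual space $X^*$ with the dual basis in \emph{reverse} order, and label this basis by $\mathfrak X$ as well.
The pivot of a non-zero functional is thus the \emph{first} element of $\mathfrak X$ on which it does not vanish.
The annihilator of $U\subseteq X$ is denoted by $U^\circ\subseteq X^*$.

\begin{lem}\label{lem:count}
Every subspace $U\subseteq X$ satisfies
\[
|\pivs U|=\dim U
\qquad\text{and}\qquad
\pivs U^\circ=\mathfrak X\setminus\pivs U .
\]
\end{lem}
\begin{proof}
Choose one vector in $U$ for each element of $\pivs U$.
These vectors are independent by $(*)$.
They span $U$, since from any non-zero vector in $U$ we can subtract a multiple of one of them to get zero or a vector with an earlier pivot.
This proves the first formula.

If $x\in X$ and $\alpha\in X^*$ have the same pivot $\sigma$, then $\sigma$ is the only basis element contributing to $\alpha(x)$, so $\alpha(x)\ne0$.
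Hence $\pivs U$ and $\pivs U^\circ$ are disjoint, and by the first formula their sizes add up to $\dim X$.
\end{proof}

Now let $M\colon X\to Y$ be a linear map between spaces with ordered bases, identified with its matrix.
Rows and columns are labeled by basis elements.

\begin{defi}
A \emph{reduction} of $M$ is a product $R=MV$, where $V$ is invertible and upper triangular and the non-zero columns of $R$ have distinct pivots.
The set of these pivots is denoted by $\pivs R$.
\end{defi}

We write columns with the corresponding lower case letter.
Thus, the vectors $v_\tau$ for $\tau\in\mathfrak X$ form a basis of $X$ with $\piv v_\tau=\tau$ and $Mv_\tau=r_\tau$.

\begin{lem}\label{lem:reduction}
If $R=MV$ is a reduction and $X_0\subseteq X$ and $Y_0\subseteq Y$ are initial subspaces, then
\[
\pivs M(X_0)=\{\piv r_\tau\mid \tau\in X_0,\ r_\tau\ne0\}
\qquad\text{and}\qquad
\pivs M^{-1}(Y_0)=\{\tau\mid r_\tau\in Y_0\}.
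\]
In particular, $\pivs\im M=\pivs R$ and $\pivs\ker M=\{\tau\mid r_\tau=0\}$.
\end{lem}
\begin{proof}
The vectors $r_\tau$ and $v_\tau$ show the two inclusions $\supseteq$.
For the converse, write a non-zero $x\in X$ as $x=\sum c_\tau v_\tau$, summing only over those $\tau$ with $c_\tau\neq0$, and apply $(*)$ to this sum and to $Mx=\sum c_\tau r_\tau$.
If $x\in X_0$, then all these $\tau$ lie in $X_0$, and $Mx$ is zero or has the pivot of one of these $r_\tau$.
If $Mx\in Y_0$, then all these $r_\tau$ lie in $Y_0$, and the pivot of $x$ is one of these $\tau$.
\end{proof}

\section{Reading Off Image Barcodes}
We work in the setting of \cite[Section~3.1]{BS}, where $\varphi_\bullet\colon C_\bullet\to C'_\bullet$ is an injective map of filtered chain or cochain complexes that is an isomorphism at the last index.
Identifying the last terms, we have one complex $(C,\partial)$ with two filtrations by subcomplexes, satisfying $C_t\subseteq C'_t$ and $C_N=C'_N=C$.
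For $x\in C$, put
\[
l(x)=\min\{t\mid x\in C_t\}
\qquad\text{and}\qquad
k(x)=\min\{t\mid x\in C'_t\}.
\]

We are given ordered bases $\mathfrak C$ and $\mathfrak C'$ of $C$ for which all $C_t$, respectively all $C'_t$, are initial.
The differential has the matrix $D$ in the basis $\mathfrak C$, the matrix $D'$ in the basis $\mathfrak C'$, and the matrix $D^\varphi$ with columns labeled by $\mathfrak C'$ and rows labeled by $\mathfrak C$.

\begin{ex}\label{ex:simplicial}
For an inclusion $f_\bullet\colon L_\bullet\to K_\bullet$ of filtrations of the same finite simplicial complex, take $C_t=C_*(L_t)$ and $C'_t=C_*(K_t)$.
Both bases consist of the simplices, sorted by their entry time $l$ into $L_\bullet$ and by their entry time $k$ into $K_\bullet$, respectively.
The matrices $D$, $D'$ and $D^\varphi$ are then called $D^L$, $D^K$ and $D^f$ in \cite{BS}.
\end{ex}

\subsection{Image Barcodes via Boundary Matrices}\label{sec:homology}
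We begin with the homological algorithm.

\begin{thm}[{Bauer, Schmahl \cite[Theorem~3.6]{BS}}]\label{thm:homology}
For any reductions $R=DV$ and $R^\varphi=D^\varphi V^\varphi$, the barcode of $\im H_*(\varphi_\bullet)$ is the multiset
\[
\left\{\,[l(r^\varphi_\tau),k(v^\varphi_\tau))\neq\emptyset \mid r^\varphi_\tau\ne0\,\right\}
\cup
\left\{\,[l(v_\sigma),\infty)\mid r_\sigma=0\text{ and }\sigma\notin\pivs R^\varphi\,\right\}.
\]
\end{thm}

In the notation of \cite{BS}, the intervals $[l(x),\infty)$ and $[k(x),\infty)$ are $\supp_{C_\bullet}(x)$ and $\supp_{C'_\bullet}(x)$.\footnote{The statement in the cited version has $r^\varphi_i=0$ in place of $r_i=0$. This is a misprint: the columns of $R^\varphi$ are labeled by the other basis, and the proof given there uses $r_i=0$; see \cite[Lemma~3.8]{BS}.}

We first describe the barcode without any matrices.
Let
\[
Z=\ker\partial
\qquad\text{and}\qquad
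B_t=\partial(C'_t),
\qquad\text{so that}\qquad
B_0\subseteq\dots\subseteq B_N\subseteq Z .
\]
Taking the pivots of these subspaces with respect to $\mathfrak C$, define
\[
d(\sigma)=\min\{t\mid \sigma\in\pivs B_t\}\quad\text{for }\sigma\in\pivs Z,
\qquad\text{where }\min\emptyset=\infty .
\]

\begin{prop}\label{prop:formula}
The barcode of $\im H_*(\varphi_\bullet)$ is $\left\{\,[l(\sigma),d(\sigma))\ne\emptyset\mid\sigma\in\pivs Z\,\right\}$.
\end{prop}
\begin{proof}
For $t\le u$, the structure map from $t$ to $u$ has the same image as $H_*(C_t)\to H_*(C'_u)$, and this image is isomorphic to $(Z\cap C_t)/(B_u\cap C_t)$.
Since $C_t$ is initial, intersecting a subspace with $C_t$ keeps exactly those pivots $\sigma$ with $l(\sigma)\le t$.
By Lemma~\ref{lem:count}, the rank of the structure map is therefore
\[
\bigl|\{\sigma\in\pivs Z\setminus\pivs B_u\mid l(\sigma)\le t\}\bigr|
=
\bigl|\{\sigma\in\pivs Z\mid l(\sigma)\le t\le u<d(\sigma)\}\bigr| .
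\]
This is the number of listed intervals that contain both $t$ and $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Applying Lemma~\ref{lem:reduction} to $D$ and to $D^\varphi$ gives
\[
\pivs Z=\{\sigma\mid r_\sigma=0\}
\qquad\text{and}\qquad
\pivs B_t=\{\piv r^\varphi_\tau\mid r^\varphi_\tau\ne0,\ k(\tau)\le t\}.
\]
So each non-zero column $r^\varphi_\tau$ has its own pivot $\sigma\in\pivs B_N\subseteq\pivs Z$, with $l(\sigma)=l(r^\varphi_\tau)$ and $d(\sigma)=k(\tau)=k(v^\varphi_\tau)$.
Every other $\sigma\in\pivs Z$ has $l(\sigma)=l(v_\sigma)$ and $d(\sigma)=\infty$.
Now apply Proposition~\ref{prop:formula}.
\end{proof}

Note that the formula respects the grading.
If $\mathfrak C$ consists of homogeneous elements, the pivots of the degree $p$ parts of $Z$ and $B_t$ are just their pivots of degree $p$.
The same count in each degree then places the interval of $\sigma$ in the degree of $\sigma$.

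Representatives, although not needed above, are also easy to obtain.
For $\sigma\in\pivs Z$, choose any cycle $z_\sigma$ with pivot $\sigma$, taking it from $B_{d(\sigma)}$ if $d(\sigma)<\infty$.
By the proof of Lemma~\ref{lem:count}, those with $l(\sigma)\le t$ form a basis of $Z\cap C_t$, and those with $d(\sigma)\le t$ form a basis of $B_t$.
Hence the classes of those with $l(\sigma)\le t<d(\sigma)$ form a basis of $\im H_*(\varphi_t)$.
This exhibits the interval decomposition, so even the appeal to \cite{CB} can be avoided.

\subsection{Clearing}\label{sec:clearing}
Clearing sets columns to zero in advance when they are known to vanish after reduction.
The next statement does not involve the filtrations.
It holds for any linear map $\partial$ with $\partial^2=0$ and any two ordered bases.

\begin{prop}[{\cite{twist}, \cite[Section~3.2]{BS}}]\label{prop:clearing}
In any reductions $R'=D'V'$ and $R^\varphi=D^\varphi V^\varphi$, the zero columns have the same labels, and these include $\pivs R'$.
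If any of the columns with these labels are set to zero in $D'$ or $D^\varphi$, every reduction of the resulting matrix gives a reduction of the original one.
\end{prop}
\begin{proof}
Take pivots with respect to $\mathfrak C'$.
By Lemma~\ref{lem:reduction}, the zero columns of both $R'$ and $R^\varphi$ are labeled by $\pivs\ker\partial$, which contains $\pivs\im\partial=\pivs R'$.
To set such columns to zero, multiply from the right by the identity matrix with each of these columns $\tau$ replaced by a cycle with pivot $\tau$.
This factor is invertible and upper triangular.
\end{proof}

For homogeneous bases, one may thus reduce $D'$ degree by degree, using the pivots found in one degree to clear columns in the next.
Afterwards, one may clear all columns of $D^\varphi$ that vanish in $R'$, and no other column of $D^\varphi$ will reduce to zero.

\subsection{Image Barcodes via Coboundary Matrices}\label{sec:cohomology}
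Let $\delta\colon C^*\to C^*$ be the dual of $\partial$.
Since dual bases are ordered in reverse, dualizing a map reflects its matrix $M$ in the anti-diagonal, and we write $M^\perp$ for the result.
Both $D^\perp$ and $(D^\varphi)^\perp$ represent $\delta$ and have columns labeled by $\mathfrak C$.
Their rows are labeled by $\mathfrak C$ and $\mathfrak C'$, respectively.
In the situation of Example~\ref{ex:simplicial}, the following is the main result of \cite{BS}.

\begin{thm}[{Bauer, Schmahl \cite[Corollary~3.13]{BS}}]\label{thm:main}
Clearing applies to both $D^\perp$ and $(D^\varphi)^\perp$.
For any reductions $R=D^\perp V$ and $S=(D^\varphi)^\perp W$, the barcode of $\im H_*(\varphi_\bullet)$ is the multiset
\[
\left\{\,[l(\piv w_\sigma),k(\piv s_\sigma))\ne\emptyset\mid s_\sigma\ne0\,\right\}
\cup
\left\{\,[l(\piv v_\sigma),\infty)\mid r_\sigma=0\text{ and }\sigma\notin\pivs R\,\right\}.
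\]
\end{thm}
\begin{proof}
Proposition~\ref{prop:clearing} applies to $\delta$, with $D^\perp$ and $(D^\varphi)^\perp$ in place of $D'$ and $D^\varphi$.
This proves the first claim and shows that $r_\sigma=0$ if and only if $s_\sigma=0$.

We have $Z^\circ=\im\delta$ and $B_t^\circ=\delta^{-1}((C'_t)^\circ)$.
The subspace $(C'_t)^\circ$ is initial, being spanned by the duals of those $\tau\in\mathfrak C'$ with $k(\tau)>t$.
Hence Lemma~\ref{lem:reduction} gives
\[
\pivs Z^\circ=\pivs R
\qquad\text{and}\qquad
\pivs B_t^\circ=\{\sigma\mid s_\sigma=0\text{ or }k(\piv s_\sigma)>t\}.
\]
Taking complements by Lemma~\ref{lem:count}, we get
\[
\pivs Z=\mathfrak C\setminus\pivs R
\qquad\text{and}\qquad
\pivs B_t=\{\sigma\mid s_\sigma\ne0\text{ and }k(\piv s_\sigma)\le t\}.
\]
So each $\sigma$ with $s_\sigma\ne0$ lies in $\pivs B_N\subseteq\pivs Z$ and has $d(\sigma)=k(\piv s_\sigma)$.
The other elements of $\pivs Z$ are those with $r_\sigma=0$ and $\sigma\notin\pivs R$, and they have $d(\sigma)=\infty$.
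Since $\piv w_\sigma=\piv v_\sigma=\sigma$, the claim follows from Proposition~\ref{prop:formula}.
\end{proof}

\end{document}
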